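\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf How Slow Are Poincar\'e Recurrences near the Critical Standard Map?}

\vspace{.3cm}
A central open question on mixed phase space is whether the distribution of Poincar\'e recurrence times has a tail $P(t)\sim t^{-\gamma}$ with one exponent for all area-preserving maps. Chirikov and Shepelyansky \cite{CS} derived $\gamma=3$ from scaling at the critical golden torus. Weiss, Hufnagel, and Ketzmerick \cite{WHK} found numerically that the critical standard map departs from this law, but a simulation cannot exclude that the law sets in later. The leading candidates are now $\gamma\approx1.57$, from random Markov trees and simulations \cite{CK,AFM,FS}, and $\gamma=3/2$ \cite{V}. Polynomial rates have been proved for specially constructed maps \cite{PSS}. The recent proofs of positive entropy for the standard map \cite{OAI,Sl} do not address the recurrence exponent.

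We prove that each of these three values is violated, as $t\to\infty$, arbitrarily close to the critical standard map. Changing the kick strength suffices to violate $3$. A small second harmonic suffices for $1.57$, and a third for $3/2$.

Consider on the torus $(\R/2\pi\mathbb Z)^2$ the map $f$ given by
\begin{equation}\label{map}
q_{n+1}=q_n+p_n,\qquad p_{n+1}=p_n+g(q_{n+1}),\qquad g(q)=\sum_{k=1}^dK_k\sin kq .
\end{equation}
For $d=1$ this is the standard map, with $K=K_1$. Let $O=(0,0)$ be its saddle, and let $K_c$ be the largest $K$ at which it has a rotational invariant circle. Numerically, $K_c$ is the golden threshold $0.971635$. For a disc $U$ put
\[
P(t)=\frac{{\rm area}\{z\in U:\ f(z),\dots,f^t(z)\notin U\}}{{\rm area}\,U}.
\]

\stmt{Theorem}{Let $d\ge1$, and let $K_*$ be $K_c$ or any sufficiently large number. Every neighborhood of $(K_*,0,\dots,0)$ in $\R^d$ contains a nonempty open set $\Omega$ for which there is a fixed disc $U$, crossed by the unstable manifold of $O$, with the following properties.

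(i) For a dense set of parameters in $\Omega$ there is $c>0$, depending on the parameter, such that
\begin{equation}\label{main}
P(t)\ge c\,t^{-1-1/d}\qquad\text{for all }t\ge1 .
\end{equation}

(ii) For a residual set of parameters in $\Omega$, $\limsup_{t\to\infty}t^\gamma P(t)=\infty$ for every $\gamma>1+1/d$.}

For $d=1,2,3$ the exponents are $2$, $3/2$, $4/3$. Their limit $1$ cannot be lowered, since $\sum_tP(t)<\infty$ by Kac's lemma.

The slow orbits pass by a twistless $1:(2d+2)$ resonance. Slow passage at a degenerate fixed point was studied by Karney \cite{Ka}, and the unstable $1:4$ resonance is well known (see \cite{DGG}). The difficulty is to find such a point in a prescribed family with only $d$ parameters, and to show that no invariant circle shields it from $U$. We use the rescaling method of Gonchenko, Turaev, and Shilnikov \cite{GTS}, who obtain arbitrary dynamics from arbitrary perturbations. Here the missing parameters are supplied by the transit times between homoclinic tangencies.

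\medskip
{\it The resonance.---}Put $k=2d$ and $r=k+2$. Near a periodic point with multipliers $e^{\pm i\omega}$, $\omega\approx2\pi/r$, the period map has the normal form
\[
z\mapsto z\exp i\big(\omega+\tau_1|z|^2+\dots+\tau_{d-1}|z|^{2d-2}\big)+O(|z|^{r-1}).
\]
If $\omega=2\pi/r$ and all $\tau_j=0$, its $r$th iterate is $F(z)=z+X_H(z)+O(|z|^r)$. Here $X_H$ is the Hamiltonian field of $H=\alpha|z|^r+{\rm Re}\,\beta z^r$. We call the point {\it resonant} if, in addition, $|\beta|>|\alpha|$.

\stmt{Lemma 1}{A resonant point has an outgoing separatrix, whose compact pieces vary continuously under smooth perturbations that keep the point resonant. If its orbit avoids $\overline U$ and some point of the separatrix eventually enters $U$, then (\ref{main}) holds.}

\pf We use a cone argument, as in \cite{McG}. The zero rays of $H$ are simple. Take an outgoing one as the positive $x$ axis and write $H=x^rh(\zeta)$, $\zeta=y/x$. After a linear symplectic change, $h(0)=h''(0)=0$ and $h'(0)=1$. Then $F^{-1}$ is
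\[
x'=x-x^{k+1}\big(h'(\zeta)+O(x)\big),\qquad \zeta'=\zeta+x^k\big(rh(\zeta)+O(x)\big).
\]
In the variables $(\log x,\zeta)$ its derivative is $1+x^k[{\rm diag}(-k,r)+O(x+|\zeta|)]$.

Work in the box $0<x\le x_*$, $|\zeta|\le\zeta_*$, where $x_*\ll\zeta_*\ll1$. For pairs of points the condition $|\Delta\log x|\le|\Delta\zeta|$ is preserved, and $|\Delta\zeta|$ grows at least by the factor $1+x^k$. Along an orbit that stays in the box, $\sum x_j^k=\infty$. Orbits can leave only through $\zeta=\pm\zeta_*$, and points on these sides do leave. So each vertical segment contains exactly one point that stays forever. By uniqueness, these points form a graph $\Gamma$ that is continuous in $x$ and in $F$. The separatrix is $\bigcup_{j\ge0}F^j\Gamma$.

On $\Gamma$ we have $|\zeta|\le Cx$, since otherwise $|\zeta|$ would grow until the orbit left. Hence $x_{j+1}^{-k}=x_j^{-k}+k+O(x_j)$, which gives $x_j^k=1/(kj)+O(j^{-1-1/k})$. Displace a point of $\Gamma$ vertically, and let $\Delta_j$ be the difference in $\zeta$ after $j$ steps. As long as $\Delta_j\le\zeta_*/2$,
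\[
1+x_j^k\le\Delta_{j+1}/\Delta_j\le1+x_j^k(r+Cx_j+C\Delta_j).
\]
The left inequality bounds $\sum x_j^k\Delta_j$. The right one then gives $\Delta_j\le Cj^{r/k}\Delta_0$, and $r/k=1+1/d$.

Choose a point of $\Gamma$ with a neighborhood that $f^N$ maps into $U$. By the last estimate, this neighborhood contains a set of area at least $c\,t^{-1-1/d}$ whose previous $t$ iterates avoid $U$. A fraction of at least $1/N$ of that set first enters $U$ at one common time. This proves (\ref{main}) for $f^{-1}$. By invariance of area, $f$ and $f^{-1}$ have the same $P(t)$.\done

All families below are analytic. Each comes with an {\it exit set} $E$, which is open jointly in point and parameter and satisfies $f^{-1}E\subset E$. For (\ref{map}) it is $\bigcup_{j\ge0}f^{-j}U$. Let $V$ be a $d$-dimensional space of parameter directions. A {\it trap along $V$} is a resonant point whose separatrix meets $E$ and at which the differential of $(\omega,\tau_1,\dots,\tau_{d-1})$ is invertible on $V$. By the implicit function theorem and Lemma 1, a trap persists under small changes of the family, after a small shift along $V$.

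\medskip
{\it Simultaneous tangencies.---}For a periodic saddle $Q$ let $L_Q=\log|\lambda_Q|$, where $\lambda_Q$ is its unstable multiplier. Two saddles are {\it related} if they have transverse heteroclinic orbits in both directions. A saddle is {\it two-sided} if all four of its branches carry transverse homoclinic points. If $\lambda_Q<0$, one such point suffices.

Unless stated otherwise, a tangency is quadratic and generically unfolded. Thus the extremal distance $\Psi$ between the two manifolds, as a function of the parameters, has $d\Psi\ne0$. Tangencies are {\it independent} if their $d\Psi$ are linearly independent. By the inclination lemma, independent tangencies between related saddles can be replaced by independent tangencies between any prescribed saddles related to them. The parameter and the $d\Psi$ change arbitrarily little.

Near a saddle we use Moser's analytic coordinates \cite{Mo}, in which the period map is
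\begin{equation}\label{moser}
(X,Y)\mapsto(\lambda e^{b(I)}X,\ \lambda^{-1}e^{-b(I)}Y),\qquad I=XY,\quad b(I)=b_1I+b_2I^2+\cdots .
\end{equation}
For a passage of $n$ steps this gives $X_{\rm in}=\lambda^{-n}(X_{\rm out}+o(1))$ and $Y_{\rm out}=\lambda^{-n}(Y_{\rm in}+o(1))$. The errors are functions of $(Y_{\rm in},X_{\rm out})$ and the parameters, and are exponentially small with any fixed number of derivatives. The next lemma exploits Palis's modulus of a heteroclinic tangency \cite{Pa}.

\stmt{Lemma 2}{Let a two-sided saddle $Q_0$ of a $D$-parameter family have a homoclinic tangency at $\mu_0$. Suppose that near $\mu_0$, off a proper analytic subset, the ratios $L_Q/L_{Q_0}$ of finitely many related saddles have differentials of rank $D$. Then $Q_0$ has $D$ independent homoclinic tangencies at parameters arbitrarily near $\mu_0$.}

\pf Pieces of $W^u(Q_0)$ accumulate on the tangent piece. They give infinitely many distinct hypersurfaces of tangency converging to the original one. A proper analytic set cannot contain them all, so we may assume that the rank is $D$ at $\mu_0$.

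Suppose that $j<D$ independent tangencies hold on a submanifold $Z$. Some ratio $\theta=L_Q/L_{Q_0}$ has nonzero differential along $Z$. Replace one tangency by a tangency of $W^u(Q_0)$ with $W^s(Q)$. For large even $n$ and $l$, there are pieces of $W^u(Q_0)$ and $W^s(Q_0)$ next to these two curves whose splitting on $Z$ is, by (\ref{moser}),
\[
A\,e^{-nL_{Q_0}}(1+o(1))-B\,e^{-lL_Q}(1+o(1)).
\]
Two-sidedness lets us choose $AB>0$. The splitting then vanishes where $\theta=n/l+O(1/l)$, the error being small in $C^1$. Taking $n/l$ close to the present value of $\theta$ gives a regular zero on $Z$, and so $j+1$ independent tangencies. Finally, replace them all by homoclinic tangencies of $Q_0$.\done

{\it Rescaling.---}A {\it chain of length $m$} is a recurrence
\begin{equation}\label{chain}
u_i^2=a_i+\kappa_{i-1}u_{i-1}+\kappa_iu_{i+1}
\end{equation}
with $m$-periodic coefficients and all $\kappa_i\neq0$. Its period map $(u_0,u_1)\mapsto(u_m,u_{m+1})$ preserves area. There is a radius $R$ such that
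\begin{equation}\label{escape}
|u_i|>\max(R,|u_{i-1}|)\quad\Longrightarrow\quad|u_{i+1}|>2|u_i| .
\end{equation}
So the points with unbounded forward orbit form an exit set. For $m\ge d$, let ${\cal H}(m)$ be the following statement: for every $d$-dimensional subspace of $\R^m$, after a suitable permutation of its coordinates, some chain of length $m$ has a trap along these directions of $a=(a_1,\dots,a_m)$.

\stmt{Lemma 3}{Let $Q_0$ be two-sided and let $W^u(Q_0)$ meet $E$. Suppose that at $\mu_0$ it has $m$ independent homoclinic tangencies, with $(d\Psi_1,\dots,d\Psi_m)$ injective on $V$. If ${\cal H}(m)$ holds, there are traps along $V$ at parameters arbitrarily near $\mu_0$.}

\pf (a) A transverse homoclinic orbit $h$ gives an excursion from $(X_h,0)$ to $(0,Y_h)$. Let $C(h)\ne0$ be the $XX$ entry of its derivative, viewed in the compact group $\R^\times/\lambda^{\mathbb Z}$. Joining two excursions by a long stay near $Q_0$ multiplies their values, up to a factor $1+o(1)$. The closure of the set of values is thus a closed subsemigroup of a compact group, hence a subgroup.

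The excursion of a tangency maps the $X$ axis to a parabola $\bar X\approx c(X-X_0)^2$. If $cX_h>0$, this parabola crosses the stable piece $\bar X\approx\lambda^{-4n}X_h$ twice. The two resulting homoclinic orbits have values $\pm2\sqrt{cX_h}\,C(h)(1+o(1))$. So the subgroup contains $\pm2\sqrt{cX_h}$. The points $X_h$ are not isolated, so the subgroup is not discrete. It also contains $-1$. Hence the values $C(h)$ are dense.

(b) At the $i$th tangency take symplectic coordinates $(x,y)$ with the $x$ axis as common tangent. The two manifolds differ there by $\psi_i(x)=c_ix^2+\cdots$. Join tangency $i$ to tangency $i+1$, cyclically, by a transit consisting of $n$ steps near $Q_0$, an excursion $h_i$, and $n+l_i$ steps near $Q_0$.

Fix a small $\delta$. By (\ref{moser}), for large $n$ the transit is determined by its end coordinates $x_i,x_{i+1}\in[-\delta,\delta]$. It has a generating function $S_i(x_i,x_{i+1})$ with
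\[
\partial_1\partial_2S_i=\varepsilon\,\lambda^{-l_i}C(h_i)^{-1}\big(\chi_i(x_i,x_{i+1})+o(1)\big),\qquad\varepsilon=\lambda^{-2n}.
\]
Here $\chi_i\ne0$ depends only on the charts. Orbits following the cycle solve $\Phi_i:=\partial_2S_{i-1}+\partial_1S_i=0$. As $n\to\infty$, $\Phi_i$ tends to $\psi_i(x_i)$ exponentially fast, with derivatives in the variables and parameters.

Given $a\in\R^m$, independence lets us solve
\[
\partial_{x_i}\Phi_i=0,\qquad\Phi_i=-\varepsilon^2c_i^{1/3}a_i\qquad(i=1,\dots,m)
\]
at a point $(x^*,\mu^*)$ exponentially close to $(0,\mu_0)$. Put $x_i=x_i^*+\varepsilon c_i^{-1/3}u_i$ and $\mu=\mu^*+\varepsilon^2\nu$ with $\nu\in V$. By Taylor's formula, the equations $\varepsilon^{-2}c_i^{-1/3}\Phi_i=0$ converge smoothly on compact sets to (\ref{chain}), with
\begin{equation}\label{limit}
a_i(\nu)=a_i-c_i^{-1/3}d\Psi_i(\nu),\qquad
\kappa_i=-\frac{\chi_i(0,0)}{(c_ic_{i+1})^{1/3}\lambda^{l_i}C(h_i)} .
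\end{equation}
The normalized area form converges too. The image of $V$ is a $d$-dimensional subspace that does not depend on $a$, $h_i$, or $l_i$. Order the tangencies as ${\cal H}(m)$ requires. By (a), the limit can be made as close as we wish to the chain provided by ${\cal H}(m)$. For large $n$ the original family therefore has a resonant point, properly unfolded along $V$.

(c) It remains to reach $E$. As long as an orbit follows the cycle, $u_i^2\le C(1+|u_{i-1}|+|u_{i+1}|)$, with $C$ independent of $n$. So (\ref{escape}) holds with a fixed $R$. The separatrix of the limiting chain has an unbounded orbit. Hence, for large $n$, some point of the true separatrix eventually leaves the cycle.

Follow the arc from the resonant point to this point, up to the first transit that part of the arc fails to make. By connectedness, a subarc makes that transit and ends at $x_{i+1}=\pm\delta$. Its image runs along the parabola $W^u(Q_0)$, from distance $o(1)$ to distance about $|c_{i+1}|\delta^2$ from $W^s(Q_0)$.

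Now $E$ contains a short arc transverse to $W^u(Q_0)$, and by two-sidedness both unstable branches cross it. Its preimages lie in $E$ and accumulate on $W^s(Q_0)$ from both sides. They contain graphs over $|x|\le\delta$ at a fixed distance much smaller than $\delta^2$. The image of the subarc crosses one of them.\done

{\it Long chains.---}We now establish ${\cal H}(m)$, beginning with large $m$.

\stmt{Lemma 4}{${\cal H}(m)$ holds for arbitrarily large $m$.}

\pf Call $(x,y)\mapsto(y,A+By+Cy^2-x)$ a letter, and a composition of letters a word. Suppose that all coefficients $C_i=s_i^3$ of a word are nonzero. Completing squares and multiplying the $i$th variable by $s_i$ turns it into a chain with $\kappa_i=1/(s_is_{i+1})$. A change $\delta a_i$ corresponds to $\delta A_i=-s_i\,\delta a_i$.

The zero letter has order four. So words include all affine symplectic maps and all quadratic shears. In particular they include $T_A(x,y)=(x,y+A)$, where $A$ is the constant of a letter with $C=0$. Suppose that the shears $y\mapsto y+cx^j$ are limits of words. By conjugation, so are the flows of the Hamiltonian $(\epsilon y+x^j)^3$, and hence those of $x^{3j}$. Induction and translation in $x$ give all polynomial shears. By Turaev's theorem \cite{Tu}, compositions of polynomial H\'enon-like maps approximate any area-preserving diffeomorphism on a disc, with any finite number of derivatives. So words do too.

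Let $G$ be rotation by $2\pi/r$ composed with the time-one map of ${\rm Re}\,z^r$, cut off radially outside $|z|\le2$. The origin is resonant. Hamiltonian perturbations by $|z|^2,\dots,|z|^{2d}$ change $(\omega,\tau)$ independently. The functions $x\circ N$, with $N$ an area-preserving diffeomorphism, span all polynomials. Hence there are $N_1,\dots,N_d$ such that $A=(A_1,\dots,A_d)\mapsto(\omega,\tau)$ is a local diffeomorphism for
\[
G_A=G\circ\textstyle\prod_{j=1}^dN_j^{-1}T_{A_j}N_j .
\]

To force escape, let $Z_J$ be the word with letters $(x,y)\mapsto(y,c\,2^{-j}y^2-x)$, $0\le j<4J$. On $|z|\le2$ it is $O(c)$-close to the identity, with derivatives, uniformly in $J$. For a starting point in ${\cal E}=\{|y|>\max(|x|,8/c)\}$, the numbers $w_j=c\,2^{-j}|y_j|$ satisfy $w_0>8$ and $w_{j+1}\ge w_j^2/4$. So $|y_j|$ grows doubly exponentially.

Choose a separatrix point $z_1$ of $G$ in the unit disc. Its backward orbit lies inside a centered disc that misses a small closed disc $D_1$ about $z_1$. Make the following choices in order.

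First, take $c$ so small that, after an $O(c)$ perturbation and retuning of $A$, the resonance persists and $G_A$ maps a separatrix point well inside $D_1$. Second, take an area-preserving diffeomorphism $\Theta$ that is the identity on the centered disc and maps $D_1$ into $\cal E$. Third, in $\Theta G_A$ replace $\Theta G$ and the $N_j^{\pm1}$ by close enough words, keeping the $T_{A_j}$. Call the result $W$. Fourth, let the cube roots $s=(s_i)$ of the quadratic coefficients of $W$ vary in a small ball $\cal B$.

For every $J$ and every $s\in\cal B$, the word $Z_JW$ has a resonant point at some value $A=A(s,J)$, analytic in the $s_i^3$. Moreover $W$ maps a point of its separatrix into $\cal E$. Fix a closed ball ${\cal B}'\subset\cal B$ on which no $s_i$ vanishes. There the escape radius of the word is $O(2^{4J})$. So for large $J$ that separatrix point has an unbounded orbit, for all $s\in{\cal B}'$. Fix such a $J$, and let $m$ be the length of $Z_JW$.

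A $d$-dimensional subspace of $\R^m$ is given by covectors $\ell_1,\dots,\ell_m$ on $\R^d$ of rank $d$. Label the letters containing $A_1,\dots,A_d$ by $1,\dots,d$, and assign independent covectors to them. Let $v_i=\partial(\omega,\tau)/\partial A_i$. We need
\[
{\cal D}(s)=\det\textstyle\sum_{i=1}^ms_i\,v_i\otimes\ell_i\ne0 .
\]
At the center of $\cal B$ we have $s_1=\dots=s_d=0$, and the $v_i$ depend on these variables only through their cubes. The Taylor coefficient of $s_1\cdots s_d$ is therefore $\det(v_1,\dots,v_d)\det(\ell_1,\dots,\ell_d)\ne0$. Being analytic, $\cal D$ is nonzero somewhere in ${\cal B}'$.\done

{\it Short chains.---}A chain arises from $m$ tangencies, but it has $2m-1$ parameters after scaling. We show that it has as many independent tangencies.

\stmt{Lemma 5}{${\cal H}(m)$ holds for every $m\ge\max(2,d)$.}

\pf Let $B$ be large. Consider the path $\kappa_i=1$, $a_i=B^2$ for $i\not\equiv0$ mod $m$, and $a_0\in[B,B^2]$. Take a sign sequence $\sigma$ in which no site $i\equiv0$ has two negative neighbors. Then
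\[
u_i=\sigma_i\sqrt{a_i+\kappa_{i-1}u_{i-1}+\kappa_iu_{i+1}}
\]
is a contraction near this path, with all radicands at least $B-O(1)$. The periodic solutions are related saddles, analytic in the parameters. One with a single minus sign in a long period has a negative multiplier; call it $Q_0$.

The all-plus past extends to any $u_0\ge0$, with $u_{-1}=O(B+\sqrt{u_0})$. By (\ref{escape}) this unstable manifold meets $E$, and so does $W^u(Q_0)$.

Next take $\sigma_{\pm1}=-1$ and all other signs positive. Leave $u_0=x\in[-1,1]$ free and solve on the two half-lines. Then $u_{\pm1}(x)=-B+O(1)$, with derivatives $O(1/B)$. The remaining equation $x^2-a_0-u_{-1}(x)-u_1(x)=0$ has a fold at $a_0=2B+O(1)$. This is a homoclinic tangency, which we transfer to $Q_0$.

We compute the rank of the multiplier ratios at the end $a_0=B^2$ of the path. Put $a_i=\rho_i^2$, $\alpha_i=\kappa_{i-1}\rho_{i-1}/\rho_i^2$, and $\beta_i=\kappa_i\rho_{i+1}/\rho_i^2$. For a fixed long period, the linearized recurrence gives
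\[
L=\sum\log|2u_i/\kappa_i|-\sum\frac{\kappa_i^2}{4u_iu_{i+1}}+O(B^{-4}).
\]
Expand the square roots to second order in $\alpha,\beta$. The coefficients of $\sigma_i$ and of $\sigma_i\sigma_{i+1}$ in $L$ are
\[
h_i=\tfrac12(\alpha_{i+1}+\beta_{i-1}),\qquad
J_i=\tfrac14(\alpha_{i+1}\alpha_{i+2}+\beta_i\alpha_{i+1}+\beta_{i-1}\beta_i).
\]
Up to relative errors $O(1/B)$, they are first and second differences of $L$ under flips of one or two adjacent signs in the all-plus sequence. Dividing by $L_{Q_0}$ changes their logarithmic differentials by $O(1/\log B)$. With $x_i=d\log\rho_i$ and $y_i=d\log\kappa_i$,
\begin{align*}
d\log h_i&=x_i-x_{i-1}-x_{i+1}+\tfrac12(y_{i-1}+y_i),\\
3\,d\log J_i&=y_{i-1}+4y_i+y_{i+1}-x_i-x_{i+1}-2x_{i-1}-2x_{i+2}.
\end{align*}
On the Fourier mode of wave number $\phi$, with $c=\cos(\phi/2)$, the determinant of this system is
\[
(3-4c^2)(2+4c^2)+c\,(16c^3-10c)=6(1-c^2).
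\]
The kernel is thus only the scaling direction, where all $x_i$ and $y_i$ are equal. On the slice $\kappa_1=1$ the ratios have full rank $2m-1$. By analyticity they have it off a proper analytic subset all along the path.

Lemma 2 now gives $2m-1\ge m+1$ independent tangencies. Their differentials form a basis. So for any $d$-dimensional space of $a$-directions we can select $m+1$ of them that are jointly injective on it. By Lemma 3, ${\cal H}(m+1)$ implies ${\cal H}(m)$. Lemma 4 starts this downward induction.\done

For $d=1$, time reversal will supply the second tangency. This case needs a symmetric chain.

\stmt{Lemma 6}{Let $d=1$. Among the chains of length two with $a_1=a_2=a$ and $\kappa_1=1$, there is one with a trap along $a$, for either sign of $\kappa_2$.}

\pf Put $\kappa_2=\eta^3$ and $a=3/4+\eta^2b$, with $|\eta|$ small. The equations are
\[
u_j^2=a+v_j+\eta^3v_{j-1},\qquad v_j^2=a+u_j+\eta^3u_{j+1}.
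\]
Let each cell $(u_j,v_j)$ be either of type A, near $(3/2,3/2)$, or of type B, with $u_j,v_j=-\frac12+\eta^2S\pm\eta w$. At $\eta=0$ a B cell obeys
\[
2S=w^2-b,\qquad w^3-bw=\tfrac12(v_{j-1}-u_{j+1})\in\{0,\pm1\}.
\]
This system is triangular. Sequences of simple roots therefore continue to small $\eta$ with invertible linearization, and give hyperbolic orbits. In particular, A and the two B states $w=0$, $w=\sqrt b$ are related fixed saddles. Their traces $(4uv-1-\eta^6)/\eta^3$ equal $8/\eta^3$, $2b/\eta$, and $-4b/\eta$, up to factors $1+O(\eta)$.

One of the last two is negative, so that saddle is two-sided. The ratios of the three values of $L$ have rank two, since to leading order they determine $\log2/L_{\rm A}$ and $\log|2b/\eta|/L_{\rm A}$. The double root of $w^3-bw=1$ at $4b^3=27$ gives a tangency for a transition from A to B. Finally, an all-A past extends to $u_0=10$, and that orbit escapes. Lemmas 2 and 3, with ${\cal H}(2)$, give the trap.\done

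{\it The standard map.---}It remains to verify the hypotheses of Lemma 2 for (\ref{map}). Orbits obey $q_{j+1}-2q_j+q_{j-1}=g(q_j)$. Write $g=g_1q+g_3q^3+\cdots$. To first order in the nonlinear coefficients, and after scaling $I$, the normal form (\ref{moser}) at $O$ satisfies
\begin{equation}\label{birk}
2\cosh\big(L_O+b(I)\big)=2+g_1+\sum_{j\ge1}\binom{2j+1}{j}g_{2j+1}I^j .
\end{equation}
The coefficient of $I$ is exact, so $b_1\ne0$ for the standard map.

For $g=K\sin q$ and every $K>0$ there is a {\it kink}: a homoclinic orbit with $q_j+q_{1-j}=2\pi$ and $0<q_j<\pi$ for $j\le0$. It is obtained by minimizing the action of its left half over $q_j\in[0,\pi]$. With $w=\pi-q$ and $\Delta$ the second difference, it solves $-\Delta w=K\sin w$ for $j\le0$, with $w_1=-w_0$.

The kink is unique. Indeed, suppose that $t=\max w/\tilde w>1$ for two solutions. Then $t\tilde w-w\ge0$ has a zero at which $-\Delta(t\tilde w-w)=K(t\sin\tilde w-\sin t\tilde w)>0$, which is impossible. The same comparison, using $\sin w>w\cos w$, excludes a decaying solution of the linearized half-line problem. So the kink depends analytically on $K$ and on small odd changes of $g$.

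For large $K$ all $q_j$ are close to $0$ mod $2\pi$. Then $g'(q_j)>0$, and the kink is transverse. By analyticity it is transverse except at isolated $K>0$, and in particular on some interval ${\cal I}=(K_c,K_c+\epsilon)$. The kink and its image under $(q,p)\mapsto(-q,-p)$ make $O$ two-sided.

\stmt{Lemma 7}{If the kink is transverse at $K$, the rank hypothesis of Lemma 2 holds for $O$ near $(K,0,\dots,0)$.}

\pf Let $Q_n$ follow the kink once and then stay $n$ steps near $O$. Use coordinates $(\log|X|,I)$ before the excursion and $(\log|Y|,I)$ after it. By transversality, the excursions that preserve $I$ form a curve parametrized by $I$. Then (\ref{moser}) gives for $Q_n$
\[
Ie^{nb(I)}=zA(I),\qquad{\rm trace}=B(I)\big(1/I+nb'(I)\big)+C(I),\qquad z=e^{-nL_O}.
\]
The functions $A,B,C$ are analytic and independent of $n$, and $A(0)B(0)\ne0$. Solving for $I$ gives a convergent series in $z$ and $nz$:
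\[
L_{Q_n}=nL_O+\sum_{0\le i\le j}c_{ij}n^iz^j,\qquad
c_{1j}=(j+1)A(0)^jb_j+\sum_{i<j}e_{ij}b_i ,
\]
with coefficients analytic in the parameters. Such expansions are used for billiards in \cite{DKL}.

Suppose that a parameter direction, denoted by a dot, fixes all ratios $L_{Q_n}/L_O$. Differentiate the series and compare coefficients. The coefficient of $n^2z$ gives $c_{11}\dot L_O=0$. Since $b_1\ne0$, we get $\dot L_O=0$, and then all $\dot c_{ij}=0$. So it suffices that the Jacobian of $(L_O,c_{11},\dots,c_{1,d-1})$ does not vanish identically.

By Vandermonde's determinant, $g_1,g_3,\dots,g_{2d-1}$ are linear coordinates on the parameters. Move first to large $K$, and then along a segment to the kick $g=Kq+O(q^{2d+1})$. On this segment the kink persists by contraction and is transverse. The Jacobian continues analytically along the path, passing the finitely many nontransverse points through complex parameters. At the endpoint, (\ref{birk}) shows that for $j<d$ we have $b_j=0$, and that $db_j$ is a nonzero multiple of $dg_{2j+1}$. The Jacobian matrix there is triangular with nonzero diagonal.\done

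Duarte \cite{D94} proved that homoclinic tangencies of $O$ occur for a dense set of large $K$. Near $K_c$ we argue directly, in the spirit of Takens's treatment of nonconservative families \cite{Ta}.

\stmt{Lemma 8}{For every $\epsilon>0$, the saddle $O$ of the standard map has a homoclinic tangency at some $K\in{\cal I}$.}

\pf Work on the cylinder. The arcs of $W^u(O)$ and $W^s(O)$ ending at a kink point $z$ form an essential loop. Choose a vertical translate $O'$ of $O$ such that, at $K_c$, an invariant circle separates the two loops.

Let $K\in\cal I$. If both branches through $z$ were bounded above, the frontier of the region above them would be an invariant circle, by Birkhoff's theorem \cite{Ma}. So one branch is unbounded above, say the unstable one. Its arc from $O$ to some $f^Nz$ meets the loop of $O'$, necessarily in the stable arc. Take the first parameter after $K_c$ at which these two arcs meet. Their endpoints lie on $W^s(O)$ and $W^u(O')$ respectively, so they meet only at interior points. Being analytic, they have a contact of finite even order. On the torus it is homoclinic to $O$.

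Call a homoclinic contact of even order {\it active} if the local extremal distance is not identically zero for nearby $K$. The contact just found is active. Choose one of minimal order $\rho$ among all $K\in\cal I$, at $K=\bar K$. In the coordinates (\ref{moser}), it is a contact of $Y=0$ with a stable piece $Y=\psi(X,K)$. Pieces of $W^u(O)$ accumulate on $Y=0$ as the graphs
\[
Y=e\,S(X,K,e,w),\qquad e=\lambda^{-n},\quad w=ne,\quad S=Y_h\big(1-b_1Y_hXw+O(e)+O(w^2)\big).
\]
Here $S$ is analytic, and $Y_h$ may have either sign. For a suitable sign, the extremum of $\Phi=\psi-eS$ changes sign arbitrarily near $\bar K$. This gives active contacts at parameters $K_n\to\bar K$. Their order is at most $\rho$, hence exactly $\rho$.

Suppose that $\rho>2$. These contacts solve $\Phi=\partial_X\Phi=\partial_X^{\rho-1}\Phi=0$. At them, the Jacobian of this system in $(X,e,w)$ is, up to sign,
\[
e\,\big(b_1Y_h^3+o(1)\big)\,\partial_X^\rho\Phi\ne0 .
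\]
So they lie on a semianalytic set of dimension one in $(X,K,e,w)$, which is locally a finite union of analytic arcs. On such an arc $w/e$ is asymptotic to a constant times a power of $e$. But $w/e=n$ grows like $\log(1/e)$, a contradiction. Thus $\rho=2$.

The extremal distance is now analytic, and behaves as $(K-\bar K)^j$ for some $j\ge1$. At $K_n$ its derivative has size $e^{1-1/j}$, while the term $eS$ contributes only $O(ne)$. So the contacts at $K_n$ unfold generically.\done

\noindent{\it Proof of the Theorem.} Choose $\bar K$ near $K_*$ at which $O$ has a tangency and the kink is transverse. Let $\Sigma$ consist of $O$, these two orbits, and their images under the symmetries generated by $(q,p)\mapsto(-q,-p)$ and the reversor ${\cal R}(q,p)=(q+p,-p)$. It is compact and countable. Take a disc $U$ centered on $W^u(O)$ and a symmetric open neighborhood $\cal N$ of $\Sigma$, with disjoint closures. The orbits used in Lemmas 2, 3, and 7 are built by joining given homoclinic orbits with long stays near $O$. So we can keep them all in $\cal N$.

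By Duarte's conservative Newhouse theorem \cite{D08} (see also \cite{Go}), a one-parameter unfolding of a tangency contains, arbitrarily near it, intervals in which tangencies of the same saddle are dense. The construction takes place in any prescribed neighborhood of the saddle and the original tangency orbit. Apply this on each nearby line parallel to the $K_1$ axis. By Baire's theorem, one interval with rational endpoints serves for a somewhere dense set of lines. This gives an open set $\Omega$ in which tangencies of $O$ inside $\cal N$ are dense. We show that traps occur arbitrarily near each of them.

For $d\ge2$, Lemmas 7 and 2 give $d$ independent tangencies. Lemmas 5 and 3 then give a trap.

For $d=1$, repeat the proof of Lemma 3 with the tangency and its $\cal R$-image, in charts that are mirror images. Make both transits $\cal R$-symmetric by using an excursion $h$, a stay near $O$, and then the mirror image of $h$. The equations at the two tangencies coincide for $x_1^*=x_2^*$, so one parameter suffices to solve them. The limit is a chain of length two with $a_1=a_2$. The symmetric excursions have values $C(h)^2(1+o(1))$, so the attainable $(\kappa_1,\kappa_2)$ are dense in a quadrant. After scaling to $\kappa_1=1$, Lemma 6 takes the place of ${\cal H}(2)$.

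In both cases the resonant orbit lies in $\cal N$ and its separatrix reaches $U$. Lemma 1 gives (i).

For fixed $t$, $P(t)$ is continuous in the parameters, because $\partial U$ has zero area. For each $N$, the parameters with $t^{1+1/d+1/N}P(t)>N$ for some $t>N$ therefore form an open set. It is dense in $\Omega$ by (i). Intersecting over $N$ gives (ii).\done

Reference \cite{WHK} offered two readings of its data: a late onset of the $t^{-3}$ law, or trapping by non-principal resonances. For the parameters found here the first is excluded, and a single degenerate resonance is enough to break the law. No exponent $\gamma>1$ can hold for all maps (\ref{map}), or even for their topologically generic parameters.

The Theorem gives lower bounds only. It does not decide the single value $K=K_c$, and its parameter sets may have zero Lebesgue measure. Whether one exponent governs almost every parameter, as the random tree models suggest, remains open.

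\end{document}
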